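\documentclass[reqno]{amsart}
\usepackage{amssymb,geometry,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{question}[prop]{Question}
\numberwithin{equation}{section}

\title{Cells of $k$-nonnegative and sign-regular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real matrix is sign-regular of order $k$ if, for each $r\le k$, its nonzero $r\times r$ minors share a sign. The $k$-nonnegative matrices are an example, and Fomin and Zelevinsky proposed extending to them the parametrizations known for totally nonnegative matrices. We do so for every size, every order and every choice of signs: the sign-regular matrices with a given set of vanishing minors form an open cell, with a subtraction-free parametrization by minors. For $k\ge3$ the closure of a cell need not be a union of cells. We also prove the conjecture of Adm and Garloff that nonsingular sign-regular matrices have the interval property. Both proofs are inductions based on Lewis Carroll's identity.
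\end{abstract}

\section{Introduction}

Given a sequence of signs $\eps=(\eps_1,\dots,\eps_k)$, a real $m\times n$ matrix $A$ is \emph{sign-regular with signature $\eps$}, or \emph{$\eps$-regular}, if
\begin{equation}\label{eq:def}
\eps_r\,\Delta_{I,J}(A)\ge0\qquad\text{whenever } |I|=|J|=r\le k,
\end{equation}
where $\Delta_{I,J}$ is the minor in rows $I$ and columns $J$. If all the signs are $+$, we obtain the \emph{$k$-nonnegative} matrices, and if moreover $k\ge\min(m,n)$, the \emph{totally nonnegative} ones. General signatures go back to Schoenberg and Motzkin: a matrix with independent columns never increases the number of sign changes of a vector precisely when it is sign-regular with $k=n$ (see \cite{Ando}).

Totally nonnegative matrices are very well understood. Lusztig \cite{Lus} and Fomin and Zelevinsky \cite{FZ99} divided the invertible ones into cells with positive parametrizations. Postnikov \cite{Pos} showed, with no assumption on size or rank, that the totally nonnegative matrices with a given set of vanishing minors form a cell; see also \cite{GLL}. In \cite{FZ00}, Fomin and Zelevinsky proposed extending this kind of theory to $k$-nonnegative matrices. We take up the part of their problem that concerns cells and parametrizations, and we allow any signature.

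\begin{defn}
Two $\eps$-regular $m\times n$ matrices are equivalent if the same minors of size at most $k$ vanish on both. An equivalence class is called a \emph{stratum}.
\end{defn}

\begin{question}\label{q:main}
Is every stratum a cell? Does it have a subtraction-free parametrization?
\end{question}

For $k=1$ the strata are orthants, and for totally nonnegative matrices the answer is Postnikov's theorem. Between these extremes, Brosowsky, Chepuri and Mason \cite{BCM} found tests with $n^2$ minors for the open stratum of $k$-nonnegative $n\times n$ matrices. Chepuri, Kulkarni, Suk and Tang \cite{CKST} used factorizations to obtain cell decompositions for invertible matrices when $k=n-1$, and for unitriangular matrices when $k=n-2$. For other signatures, parametrizations are known for particular classes, such as nonsingular matrices with all minors nonpositive \cite{HC}. To our knowledge, the general case has been open. We answer both parts of Question~\ref{q:main} affirmatively.

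\begin{thm}\label{thm:cells}
Let $m$, $n$ and $\eps=(\eps_1,\dots,\eps_k)$ be arbitrary, and let $\cS$ be a stratum. There is a set of $d\le mn$ minors, of sizes at most $k$, whose absolute values define a homeomorphism $\cS\to\RR_{>0}^d$. The absolute value of every minor of size at most $k$ that is nonzero on $\cS$ is a subtraction-free rational function of these coordinates.
\end{thm}

The proof lists all strata, with their coordinates, by a recursion on rows. The analogy with total nonnegativity stops at closures: for $k\ge 3$, the closure of a stratum can contain part of another stratum without containing all of it (Proposition~\ref{prop:closure}).

Vanishing minors are also the obstacle in a second problem. Write $A\le^*B$ if $(-1)^{i+j}(b_{ij}-a_{ij})\ge0$ for all $i,j$.

\begin{conj}[\cite{AG16}; see also \cite{GAT}]\label{conj:int}
Let $k=n$, and let $A$ and $B$ be nonsingular $\eps$-regular $n\times n$ matrices. If $A\le^*Z\le^*B$, then $Z$ is nonsingular and $\eps$-regular.
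\end{conj}

Garloff \cite{Gar} proved this when no minor of $A$ or $B$ vanishes. He conjectured the totally nonnegative case, which Adm and Garloff settled three decades later \cite{AG13}. In \cite{AG16} they added some further signatures, tridiagonal matrices, and almost strictly sign-regular matrices.

\begin{thm}\label{thm:int}
Conjecture~\ref{conj:int} holds for every signature.
\end{thm}

Our method comes from Chepuri and Sherman-Bennett \cite{CS}. To find the sign of a Kazhdan--Lusztig immanant of a $k$-positive matrix, they write it as a determinant and apply Lewis Carroll's identity. They choose the two rows and two columns so that the other five determinants are known by induction and the two products do not cancel. This needs no factorization of the matrix, which is why it works when the large minors have no prescribed sign. We run the same kind of induction on the minors that involve a new last row. We record formulas as well as signs, and we allow the determinants to vanish.

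Section~\ref{sec:defs} fixes notation, and Section~\ref{sec:formulas} reduces the minors through a new row to a smaller family. We prove Theorem~\ref{thm:cells} in Section~\ref{sec:cells} and Theorem~\ref{thm:int} in Section~\ref{sec:int}. Section~\ref{sec:final} discusses closures. Two technical propositions are proved last, in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Definitions}\label{sec:defs}

Let $[i,j]=\{i,\dots,j\}$ and $[n]=[1,n]$. We shorten $T\cup\{x\}$ to $Tx$ and $T\cup\{x,y\}$ to $Txy$. The empty minor is $1$, and $\eps_0=1$. Vectors are row vectors, $e_j$ is a unit vector, and $(A;u)$ is the matrix $A$ with $u$ added as a last row. A \emph{block} is a submatrix with consecutive rows and consecutive columns, and a \emph{solid minor} is the determinant of a square block. A matrix is \emph{strictly} $\eps$-regular if all the inequalities \eqref{eq:def} are strict.

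\begin{defn}
A function on a stratum $\cS$ is \emph{subtraction-free} if it is identically zero, or if it can be built using $+$, $\times$ and $\div$ from the constant $1$ and the absolute values of those minors of size at most $k$ that are nonzero on $\cS$.
\end{defn}

A subtraction-free function is either zero everywhere or positive everywhere on $\cS$. Note also that whether a given set of at most $k$ rows is linearly independent depends only on the stratum.

\begin{ex}
Let $m=n=3$ and $\eps=(+,+,-)$. On the stratum of strictly $\eps$-regular matrices, our coordinates will be
\[
a_{11},\quad a_{12},\quad a_{13},\quad a_{21},\quad a_{31},\quad \Delta_{12,12},\quad \Delta_{12,23},\quad \Delta_{23,23},\quad |\det A|.
\]
The other minors are subtraction-free in these. For instance,
\[
a_{22}=\frac{\Delta_{12,12}+a_{12}a_{21}}{a_{11}},\qquad
\Delta_{23,12}=\frac{\Delta_{12,12}\Delta_{23,23}+a_{22}|\det A|}{\Delta_{12,23}}.
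\]
\end{ex}

\section{Determinantal formulas for a new row}\label{sec:formulas}

We begin with three classical facts.

\begin{prop}[Lewis Carroll's identity]\label{prop:lc}
Let $|T|=|U|$, let $x<y$ be rows outside $T$, and let $x'<y'$ be columns outside $U$. Then
\[
\Delta_{Txy,\,Ux'y'}\,\Delta_{T,U}=\Delta_{Tx,\,Ux'}\,\Delta_{Ty,\,Uy'}-\Delta_{Tx,\,Uy'}\,\Delta_{Ty,\,Ux'}.
\]
\end{prop}

\begin{cor}\label{cor:three}
Let $x<y<z$ be rows outside $T$, and let $C'\subset C$ be sets of $|T|+1$ and $|T|+2$ columns. Then
\[
\Delta_{Txz,\,C}\,\Delta_{Ty,\,C'}=\Delta_{Txy,\,C}\,\Delta_{Tz,\,C'}+\Delta_{Tyz,\,C}\,\Delta_{Tx,\,C'}.
\]
The same holds with rows and columns interchanged.
\end{cor}

\begin{proof}
Add a last column with $1$ in row $y$ and $0$ elsewhere. Apply Proposition~\ref{prop:lc} with common rows $Ty$ and common columns $C'$, to the rows $x,z$, the column in $C\setminus C'$ and the new column. Expand along the new column, and cancel the common sign.
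\end{proof}

Corollary~\ref{cor:three} is the identity behind Fekete's criterion for total positivity. The next lemma is a polynomial form of the smoothing used by Whitney and by Gantmacher and Krein; see \cite{Ando} for these arguments.

\begin{lem}\label{lem:G}
There is an $n\times n$ matrix $G(\tau)$ with polynomial entries such that $G(0)$ is the identity and every minor of $G(\tau)$ is a nonzero polynomial with nonnegative coefficients.
\end{lem}

\begin{proof}
Let $E_{ij}$ denote a matrix unit. Multiply all the matrices $1+\tau E_{i,i+1}$ and $1+\tau E_{i+1,i}$ in some order, and raise the product to the power $n^2$. Each factor has principal minors $1$, and its other minors are $0$ or $\tau$. The value $\tau$ occurs when the row set and the column set differ by the corresponding move $i\to i+1$ or $i+1\to i$. Any $r$-subset of $[n]$ can be turned into any other by at most $n^2$ such moves. Now apply the Cauchy--Binet formula.
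\end{proof}

Suppose that $r$ given rows of a matrix $M$ are independent and that their $r\times r$ minors have one weak sign. By Cauchy--Binet, for $\tau>0$ all $r\times r$ minors of $MG(\tau)$ in these rows are nonzero and have that sign.

\begin{defn}\label{def:flag}
Let $A$ be $\eps$-regular and put $s=\min(\rank A,\,k-1)$. For $t=1,\dots,s$, let $f_t$ be the lowest row of $A$ that is not in the span of $f_1,\dots,f_{t-1}$. The \emph{flag minors} of $(A;u)$ are the minors whose set of rows is $f_t,\dots,f_1,u$ for some $t\in[0,s]$.
\end{defn}

Each $f_t$ lies above $f_{t-1}$. The number $s$ and the positions of these rows are constant on a stratum. The flag minors control all the others, in the following sense.

\begin{prop}\label{prop:fekete}
Let $\cS$ be a stratum and let $u=u(A)$ be a vector depending on $A\in\cS$. Suppose that $\eps_r\Delta$ is subtraction-free on $\cS$ for every flag minor $\Delta$ of $(A;u)$, where $r$ is the size of $\Delta$. Then the same is true of every minor of $(A;u)$ of size $r\le k$.
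\end{prop}

We postpone the proof to Section~\ref{sec:proof1}.

\section{Cell decompositions}\label{sec:cells}

Fix a stratum $\cS$ of $m\times n$ matrices. We will show that the rows that can be added to $A\in\cS$ form a simplicial cone whose combinatorics does not depend on $A$.

\subsection{Complete flags}

We first treat the case of a complete flag. Let $f_1,\dots,f_n$ be any basis of $\RR^n$ depending on $A\in\cS$, and let $F_r$ be the span of $f_1,\dots,f_r$. For $J\subseteq[n]$ with $|J|=r$, let $q_J$ be the determinant with rows $f_r,\dots,f_1$ and columns $J$. For $r\geq1$, let $p_J(u)$ be the determinant with rows $f_{r-1},\dots,f_1,u$ and columns $J$. Fix signs $\sigma_0=1,\sigma_1,\dots,\sigma_n$ and $\eta_1,\dots,\eta_n$, and put
\[
Q_J=\sigma_r\,q_J,\qquad P_J=\eta_r\,p_J .
\]
The linear form $P_J$ vanishes on $F_{r-1}$, and $P_J(f_r)=\pm Q_J$ with a sign depending only on $r$.

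Let $|T|=r-1$, and let $x<y$ be columns outside $T$. Applying Lewis Carroll's identity to the first and last of the rows $f_r,\dots,f_1,u$ gives
\begin{equation}\label{eq:key}
P_{Ty}\,Q_{Tx}-P_{Tx}\,Q_{Ty}=\kappa_r\,Q_T\,P_{Txy},\qquad \kappa_r=\sigma_{r-1}\sigma_r\eta_r\eta_{r+1}.
\end{equation}
Here $r<n$, and we set $\kappa_n=1$.

Assume from now on that every $Q_J$ is subtraction-free on $\cS$. Call $J$ a \emph{base} if $Q_J>0$. The bases of size $r$ are the bases of the column matroid of $f_r,\dots,f_1$, and they do not depend on $A$. Let $J_r$ be the base of size $r$ whose sum of elements is smallest if $\kappa_r=1$, and largest if $\kappa_r=-1$. By the greedy property of matroids, $J_r$ is unique, and any other base of size $r$ can be given a smaller (respectively, larger) sum by exchanging one element.

\begin{prop}\label{prop:flag}
There are a set $Y\subseteq[n]$, independent of $A$, and vectors $w_g=w_g(A)$ for $g\in Y$, such that:
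\begin{enumerate}
\item[(a)] $P_J(u)\ge0$ for all $J\ne\emptyset$ if and only if $u$ is a nonnegative combination of the $w_g$;
\item[(b)] every $P_J(w_g)$ is subtraction-free on $\cS$;
\item[(c)] $P_{J_g}(w_g)=Q_{J_g}$, and $P_{J_g}(w_h)=0$ for $h\neq g$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K_r=\{u: P_J(u)\ge0\text{ whenever }|J|\ge r\}$. We show by descending induction on $r$ that
\[
K_r=F_{r-1}+\sum_{g\in Y_r}\RR_{\ge0}\,w_g
\]
for some $Y_r\subseteq[r,n]$ independent of $A$, with (c) valid and with (b) valid for $|J|\ge r$. For $r=n+1$ we take $Y_r=\emptyset$, and $r=1$ is the proposition.

Suppose the claim holds for $r+1$. Choose $w_r=\pm f_r$ so that $P_J(w_r)=Q_J$ for all $|J|=r$. Add a multiple of $f_r$ to each $w_g$, $g\in Y_{r+1}$, so that $P_{J_r}(w_g)=0$. This changes no $P_J(w_g)$ with $|J|>r$, and $P_J(w_r)=0$ for such $J$. So (c) holds for the enlarged family. Every $u\in K_{r+1}$ can be written
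\begin{equation}\label{eq:u}
u=f+t_rw_r+\sum_{g\in Y_{r+1}}t_gw_g,\qquad f\in F_{r-1},\quad t_r\in\RR,\quad t_g\ge0 .
\end{equation}
Since $P_{J_r}(u)=t_rQ_{J_r}$, we must have $t_r\ge0$ if $u\in K_r$. We now go through the other sets $J$ of size $r$.

\begin{enumerate}
\item Suppose that $J\ne J_r$ is a base. Write $J=Tz$ in such a way that $J'=Tz'$ is a base whose sum is closer to that of $J_r$. For either value of $\kappa_r$, equation \eqref{eq:key} reads
\[
\frac{P_J}{Q_J}=\frac{P_{J'}}{Q_{J'}}+\frac{Q_T\,P_{Tzz'}}{Q_JQ_{J'}} .
\]
Starting from $P_{J_r}(w_g)=0$, we see inductively that $P_J(w_g)$ is subtraction-free for each $g\in Y_{r+1}$.

\item Suppose that $J$ is not a base and contains no base of size $r-1$. Expanding along the row $u$ shows that $P_J$ is identically zero.

\item Suppose that $J=Tz$ is not a base but $T$ is. The columns $T$ of $f_r,\dots,f_1$ are independent, so $Tz'$ is a base for some $z'\ne z$. As $Q_J=0$, equation \eqref{eq:key} becomes
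\[
P_J=\pm\frac{Q_T}{Q_{Tz'}}\,P_{Tzz'},
\]
with a sign that depends only on $\kappa_r$ and the order of $z,z'$. If the sign is $+$, then every $P_J(w_g)$ is subtraction-free. If it is $-$, then $P_{Tzz'}$ vanishes on $K_r$. In that case we \emph{discard} each $g\in Y_{r+1}$ with $P_{Tzz'}(w_g)>0$. For $u\in K_r$ we have $t_g=0$ in \eqref{eq:u} for each such $g$, and $P_J(w_h)=0$ for every other $h$.
\end{enumerate}

Let $Y_r$ consist of $r$ and the elements of $Y_{r+1}$ that were never discarded. This set does not depend on $A$, because $P_{Tzz'}(w_g)$ is subtraction-free. We have shown that (b) holds for $g\in Y_r$ and $|J|\ge r$, so these $w_g$ lie in $K_r$. We have also shown that they generate $K_r$ modulo $F_{r-1}$.
\end{proof}

\subsection{General case}

Now let $f_1,\dots,f_s$ be the rows of $A\in\cS$ chosen in Definition~\ref{def:flag}. We complete them to a basis with unit vectors. For $t>s$, let $j_t$ be the least $j$ with $e_j\notin F_{t-1}$, and put $f_t=e_{j_t}$ and $X_t=\{j_{s+1},\dots,j_t\}$. The $j_t$ are constant on $\cS$. Indeed, the unit vectors indexed by a set $X$ are independent modulo $F_s$ exactly when $f_s,\dots,f_1$ have a nonzero maximal minor avoiding the columns $X$.

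Let $t>s$. The space $F_t$ contains $e_1,\dots,e_{j_t}$. Hence $q_J$ with $|J|=t$ and $p_J$ with $|J|=t+1$ vanish unless $J\supseteq[j_t]$. If $J\supseteq[j_t]$, each column $j\in X_t$ is the $j$th column of $J$. Expanding along the unit rows then gives, respectively,
\[
q_J=\lambda_t\,q_{J\setminus X_t},\qquad p_J=\lambda_t\,p_{J\setminus X_t},
\]
where the sign $\lambda_t$ is the same in both formulas and does not depend on $J$ or $A$. We choose
\[
\sigma_r=\eps_r\ \ (r\le s),\qquad \eta_r=\eps_r\ \ (r\le s+1),\qquad
\sigma_t=\lambda_t\eps_s,\quad \eta_{t+1}=\lambda_t\eps_{s+1}\ \ (t>s).
\]
With these choices, each $Q_J$ is zero or the absolute value of a minor of $A$ of size at most $s$. The forms $P_J(u)$ with $|J|\le s+1$ are the flag minors of $(A;u)$ multiplied by their prescribed signs. Every other $P_J$ is zero or equal to one of these. Moreover, for $r<n$,
\begin{equation}\label{eq:kappa}
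\kappa_r=\eps_{r-1}\eps_{r+1}\quad\text{if } r\le s,\qquad\qquad \kappa_r=1\quad\text{if } r>s .
\end{equation}
Let $Y$ and $w_g$ be given by Proposition~\ref{prop:flag}.

\begin{cor}\label{cor:cone}
For $A\in\cS$, the matrix $(A;u)$ is $\eps$-regular if and only if $u$ is a nonnegative combination of the $w_g(A)$, $g\in Y$. For each minor $\Delta$ of size $r\le k$, the function $\eps_r\Delta(A;w_g)$ is subtraction-free on $\cS$.
\end{cor}

\begin{proof}
The second statement follows from Proposition~\ref{prop:flag}(b) and Proposition~\ref{prop:fekete}. Minors through the last row are linear in $u$, so it implies the ``if'' direction. The ``only if'' direction is Proposition~\ref{prop:flag}(a).
\end{proof}

\begin{ex}
Let $\eps=(+,+)$, and suppose that the last row $b$ of $A$ has positive entries. Then $(A;u)$ is $2$-nonnegative exactly when $0\le u_1/b_1\le\dots\le u_n/b_n$. Up to scaling, $w_g$ is $b$ with its first $g-1$ entries replaced by zeros.
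\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
We use induction on the number of rows, starting from the empty matrix. Suppose the theorem holds for the stratum $\cS$. For $Y'\subseteq Y$, let
\[
\cT_{Y'}=\Big\{(A;u)\ :\ A\in\cS,\quad u=\sum_{g\in Y'}t_g\,w_g(A),\quad t_g>0\Big\}.
\]
By Corollary~\ref{cor:cone}, these sets cover the $\eps$-regular matrices with $m+1$ rows whose first $m$ rows lie in $\cS$. If $\Delta$ is a minor of size $r\le k$ through the last row, then on $\cT_{Y'}$ we have
\begin{equation}\label{eq:new}
\eps_r\Delta(A;u)=\sum_{g\in Y'}t_g\cdot\eps_r\Delta(A;w_g).
\end{equation}
This is zero everywhere or positive everywhere, so $\cT_{Y'}$ lies in one stratum. By Proposition~\ref{prop:flag}(c), $P_{J_g}(u)$ equals $t_gQ_{J_g}$ for $g\in Y'$ and is zero for $g\in Y\setminus Y'$. Up to sign, $P_{J_g}(u)$ is a flag minor. Thus different sets $Y'$ give different strata. Since any stratum of matrices with $m+1$ rows has its first $m$ rows in a single stratum, the sets $\cT_{Y'}$ are exactly the strata lying over $\cS$.

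As coordinates on $\cT_{Y'}$ we take those of $\cS$ together with $P_{J_g}(u)$ for $g\in Y'$. The formula $t_g=P_{J_g}(u)/Q_{J_g}$ shows that they give a bijection onto a positive orthant. Together with \eqref{eq:new}, it shows that every nonzero minor of size at most $k$ is, up to sign, subtraction-free in them. This applies to the entries, so the inverse of the bijection is continuous.
\end{proof}

On the open stratum, the coordinates are easy to name.

\begin{cor}\label{cor:test}
Let $k\le\min(m,n)$. For each row $i$, put $s=\min(i-1,k-1)$ and choose the following $n$ solid minors with last row $i$:
\begin{itemize}
\item all those of size $s+1$;
\item for each $r\in[s]$, the one of size $r$ in the first $r$ columns if $\eps_{r-1}\eps_{r+1}=1$, and in the last $r$ columns otherwise.
\end{itemize}
A real $m\times n$ matrix is strictly $\eps$-regular if and only if these $mn$ minors are nonzero and have the prescribed signs. Their absolute values identify the set of strictly $\eps$-regular matrices with $\RR_{>0}^{mn}$.
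\end{cor}

\begin{proof}
Strictly $\eps$-regular matrices exist for every size and signature \cite{GK,CY}. They form an open stratum, which has dimension $mn$. So $Y'=Y=[n]$ at every row in the proof of Theorem~\ref{thm:cells}. Here $f_1,\dots,f_s$ are the $s$ rows just above row $i$, and $X_t=[t-s]$. By \eqref{eq:kappa}, the set $J_r$ consists of the first or last $r$ columns, as stated, when $r\le s$. When $r>s$ we have $J_r=[r]$, and $P_{[r]}$ is the flag minor in columns $[r-s,r]$, with its prescribed sign. So the coordinates are the listed minors.

It remains to prove the ``if'' direction. Suppose that $A$ is strictly $\eps$-regular and that $P_{J_r}(u)>0$ for all $r$. By Proposition~\ref{prop:flag}(c), the $w_r$ form a basis in which $u$ has positive coordinates. Hence $(A;u)\in\cT_{[n]}$, and we conclude by induction on the number of rows.
\end{proof}

When all signs are $+$, Corollary~\ref{cor:test} recovers the initial minor test of Gasca and Pe\~na \cite{GP} and its $k$-positive analogue in \cite{BCM}.

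\section{Checkerboard intervals}\label{sec:int}

In this section matrices are $n\times n$ and $k=n$. We say that $X$ is \emph{regular of order $r$} if it is $(\eps_1,\dots,\eps_r)$-regular. Let $c^s(X)$ be the square array, of side $n-s+1$, whose $(i,j)$ entry is the absolute value of the solid minor of size $s$ with first row $i$ and first column $j$.

\begin{defn}
A square array $c$ is \emph{banded} if the following conditions hold for both $c$ and its transpose: the diagonal entries are nonzero, and if $c_{ij}=0$ with $i<j$, then $c_{i'j'}=0$ for all $i'\le i$ and $j'\ge j$. It is \emph{antibanded} if reversing its columns makes it banded. For $1\le s<n$, a matrix $X$ has \emph{shape $\eps$ in size $s$} if $c^s(X)$ is banded when $\eps_{s-1}\eps_{s+1}=1$, and antibanded when $\eps_{s-1}\eps_{s+1}=-1$.
\end{defn}

For nonsingular matrices, sign-regularity can be read off from solid minors, even when some of them vanish.

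\begin{prop}\label{prop:solid}
Let $X$ be nonsingular and let $r\in[n]$. Then $X$ is regular of order $r$ if and only if
\begin{enumerate}
\item[(a)] $\eps_s\Delta\ge0$ for every solid minor $\Delta$ of $X$ of size $s\le r$, and
\item[(b)] $X$ has shape $\eps$ in every size $s<r$.
\end{enumerate}
\end{prop}

The proof is in Section~\ref{sec:proof2}. We combine it with the monotonicity of solid minors, which underlies Garloff's result for the strict case \cite{Gar}. We also use a theorem of Kuttler \cite{Kut}: if $U\le V\le W$ entrywise, and $U$ and $W$ are nonsingular with entrywise nonnegative inverses, then $V$ is nonsingular.

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Let $\cB=\{Z:A\le^*Z\le^*B\}$, which is a box. Let $D$ be the diagonal matrix with entries $(-1)^i$. For $Z\in\cB$ we have $DAD\le DZD\le DBD$ entrywise. By Cramer's rule, all entries of $(DAD)^{-1}$ and $(DBD)^{-1}$ have weak sign $\eps_{n-1}\eps_n$. Kuttler's theorem, applied to these three matrices or to their negatives, shows that $Z$ is nonsingular.

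We prove by induction on $r$ that all of $\cB$ is regular of order $r$. There is nothing to prove for $r=0$, so assume the statement for $r-1$. Let $\Delta$ be a solid minor of size $s\le r$, with first row $i$ and first column $j$. For an entry $z_{ab}$ occurring in $\Delta$, the quantity
\[
(-1)^{a+b}\,\partial\Delta/\partial z_{ab}
\]
is $(-1)^{i+j}$ times a minor of size $s-1$. It therefore has weak sign $(-1)^{i+j}\eps_{s-1}$ throughout $\cB$. Thus $\Delta$ is monotone for $\le^*$ on $\cB$, and its values lie between $\Delta(A)$ and $\Delta(B)$. In particular $\eps_s\Delta\ge0$ on $\cB$.

Let $Z$ be in the relative interior of $\cB$. Since $\Delta$ is affine in each entry, $\Delta(Z)$ is an average, with positive weights, of the values of $\Delta$ at the vertices of $\cB$. These vertices include $A$ and $B$. Together with the previous paragraph, this shows that
\[
\Delta(Z)=0\iff\Delta(A)=\Delta(B)=0 .
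\]
By Proposition~\ref{prop:solid}, $A$ and $B$ have shape $\eps$ in each size $s<r$. The intersection of the zero sets of two banded arrays is again the zero set of a banded array, and likewise for antibanded arrays. So $Z$ has shape $\eps$ in each size $s<r$, and Proposition~\ref{prop:solid} shows that $Z$ is regular of order $r$. By continuity, so is every matrix in $\cB$.
\end{proof}

\section{Final remarks}\label{sec:final}

For totally nonnegative matrices, the closure of a cell is a union of cells \cite{Pos}, and the corresponding cells of the Grassmannian form a regular CW complex \cite{GKL}. One might expect the same of the cells in Theorem~\ref{thm:cells}. This fails, because vanishing minors of size at most $k$ can force a larger minor to vanish.

\begin{prop}\label{prop:closure}
Let $k\ge3$, $\min(m,n)\ge k+1$ and $\max(m,n)\ge k+2$. There are strata $\cS\ne\cT$ of $k$-nonnegative $m\times n$ matrices, with $\dim\cS\ge\dim\cT$, such that the closure of $\cT$ meets $\cS$ but does not contain it.
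\end{prop}

\begin{proof}
By transposing and adding zero rows and columns, we may assume that $m=k+2$ and $n=k+1$. Let $W$ and $V$ be matrices with all minors positive, of sizes $(k-1)\times(k-1)$ and $k\times(k+1)$. Let $H$ be the $(k+1)\times k$ matrix with rows $e_1,e_2,e_2,e_3,\dots,e_k$. For $\delta\ge0$ put
\[
X_\delta=\left(\begin{pmatrix}1&0\\1&1\\0&\delta\end{pmatrix}\oplus W\right)H,\qquad M_\delta=X_\delta V .
\]
Both matrices are totally nonnegative. The rows of $X_\delta$ are $e_1$, $e_1+e_2$, $\delta e_2$, followed by the rows of $W$ placed in columns $2,\dots,k$.

The $M_\delta$ with $\delta>0$ differ only by scaling the third row, so they lie in one stratum $\cT$. On $\cT$, the first three rows have rank at most $2$, the last $k$ rows have rank at most $k-1$, and the third row is nonzero. (These are conditions on minors of size at most $k$ because $k\ge3$.) The third row belongs to both groups, so every matrix in $\cT$ has rank at most $k$. The same then holds on the closure of $\cT$.

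The matrix $M_0$ lies in this closure, and its third row is zero. Any $k$ of the other rows of $X_0$ are independent. By Cauchy--Binet, all minors of $M_0$ of size at most $k$ that avoid the third row are positive. So the stratum $\cS$ of $M_0$ is open in the space of matrices with zero third row. It has dimension $(k+1)^2$ and contains matrices of rank $k+1$, which are not in the closure of $\cT$.

Finally, a matrix in $\cT$ can be specified by its third row, a plane containing that row, two vectors in the plane, a $(k-1)$-dimensional space containing that row, and $k-1$ vectors in that space. Therefore
\[
\dim\cT\le(k+1)+(k-1)+4+2(k-2)+(k-1)^2=(k+1)^2 .\qedhere
\]
\end{proof}

In particular, in this range the strata do not induce a CW decomposition of the $k$-nonnegative matrices of norm $1$. The example uses a zero row, so it says nothing about unitriangular matrices, where a CW complex is known for $k=n-2$ \cite{CKST}.

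\begin{question}
Among unitriangular $k$-nonnegative matrices, is the closure of a stratum a union of strata? If so, is the link of the identity matrix a regular CW complex?
\end{question}

We have also not addressed the problem of finding generators for the semigroup of $k$-nonnegative matrices, which is the other subject of \cite{CKST}.

\section{Proof of Proposition~\ref{prop:fekete}}\label{sec:proof1}

We would like to solve Corollary~\ref{cor:three} for $\Delta_{Txz,C}$, but the minor we must divide by may vanish. To avoid this we deform the matrix. Let $M=(A;u)$ and $M'=MG(\tau)$, and write $\Delta'$ for minors of $M'$. We use the same letter for a row and for its index.

Call a function of $A\in\cS$ and $\tau>0$ \emph{admissible} if it has the form $N/D$, where $N$ and $D\ne0$ are polynomials in $\tau$ whose coefficients are subtraction-free on $\cS$. Admissible functions are closed under sums, products and division by nonzero admissible functions.

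\begin{lem}
For every minor $\Delta'$ of $M'$ of size $r\le k$, the function $\eps_r\Delta'$ is admissible.
\end{lem}

\begin{proof}
By Cauchy--Binet and Lemma~\ref{lem:G}, this holds for minors that avoid the last row. Such a minor is nonzero whenever its rows are independent. In the same way, the hypothesis of Proposition~\ref{prop:fekete} shows that the lemma holds for minors with rows $f_t,\dots,f_1,u$.

Now consider $\Delta'_{Iu,\,C}$, where $I$ is a set of $r-1$ rows of $A$. If these rows are dependent, the minor is zero. Otherwise $r-1\le s$. Let $t\leq s$ be maximal such that $I$ contains $f_1,\dots,f_t$. We use induction on $r$ and, for fixed $r$, descending induction on $t$. The case $t=r-1$ was treated above, so let $t<r-1$ and put $b=f_{t+1}$. Then $b\notin I$.

The rows in $I\setminus\{f_1,\dots,f_t\}$ are not in the span $F_t$ of $f_1,\dots,f_t$, so they lie above $b$. Since $b\notin F_t$, one of them, say $x$, can be replaced by $b$ without losing independence. Put $T=I\setminus\{x\}$, and choose $C'\subset C$ of size $r-1$. Corollary~\ref{cor:three}, applied to the rows $x<b<u$, gives
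\[
\Delta'_{Iu,\,C}\,\Delta'_{Tb,\,C'}=\Delta'_{Ib,\,C}\,\Delta'_{Tu,\,C'}+\Delta'_{Tbu,\,C}\,\Delta'_{I,\,C'} .
\]
Each product consists of a minor of size $r$ and a minor of size $r-1$, so we may multiply every minor by its prescribed sign. The minors $\Delta'_{Ib,C}$, $\Delta'_{I,C'}$ and $\Delta'_{Tb,C'}$ avoid the last row, and the last of them is nonzero. The minor $\Delta'_{Tu,C'}$ has size $r-1$, and $Tb$ contains $f_1,\dots,f_{t+1}$. So induction applies to the remaining two minors on the right, and $\eps_r\Delta'_{Iu,C}$ is admissible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fekete}]
Let $\Delta$ be a minor of $M$ of size $r\le k$. The corresponding minor $\Delta'$ is a polynomial in $\tau$ with constant term $\Delta$. By the lemma, $\eps_r\Delta'\cdot D=N$, where $N=\sum N_a\tau^a$ and $D=\sum D_a\tau^a$ have subtraction-free coefficients. Let $a$ be minimal such that $D_a$ is not identically zero. Comparing coefficients of $\tau^a$ gives $\eps_r\Delta=N_a/D_a$, which is subtraction-free.
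\end{proof}

\section{Proof of Proposition~\ref{prop:solid}}\label{sec:proof2}

A \emph{corner block} of $X$ is a block containing one of the four corner entries. For $s\ge1$, consider the following two properties of $X$.
\begin{enumerate}
\item[$(R_s)$] Every block of rank at least $s$ contains a nonzero solid minor of size $s$.
\item[$(S_s)$] Every block with at least $s$ rows, at least $s$ columns and rank less than $s$ lies in a corner block of rank less than $s$.
\end{enumerate}

\begin{lem}\label{lem:RS}
Suppose that $c^s(X)$ is banded or antibanded for every $s<r$. Then $X$ has $(R_s)$ for $s\le r$ and $(S_s)$ for $s<r$.
\end{lem}

\begin{proof}
Property $(R_1)$ is clear. Let $s<r$ and assume $(R_s)$. We deduce $(S_s)$ and then $(R_{s+1})$.

A block as in $(S_s)$ gives a rectangle of zeros in $c^s(X)$. This rectangle misses the diagonal (or antidiagonal), so it lies on one side of it. It therefore extends to a rectangle of zeros containing a corner of the array. The corresponding corner block of $X$ has rank less than $s$ by $(R_s)$. This proves $(S_s)$.

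For $(R_{s+1})$, let $L$ be minimal under inclusion among blocks of rank at least $s+1$. It suffices to show that $L$ has $s+1$ rows and $s+1$ columns. Suppose it has more than $s+1$ columns; the argument for rows is the same. By minimality, deleting the first or the last column of $L$ leaves rank $s$. Neither column is then in the span of the other columns, so deleting both leaves a block $L_0$ of rank $s-1$. This block has at least $s$ rows and $s$ columns. By $(S_s)$, it lies in a corner block of rank less than $s$. That corner block contains $L_0$ together with the first or last column of $L$, which has rank $s$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:nec}
If $X$ is nonsingular and regular of order $r$, then $X$ has shape $\eps$ in every size $s<r$.
\end{lem}

\begin{proof}
We use induction on $s$. By Lemma~\ref{lem:RS} we may assume $(R_s)$. Reversing the columns of $X$ multiplies $\eps_t$ by $(-1)^{t(t-1)/2}$, and so changes the sign of $\eps_{s-1}\eps_{s+1}$. We may therefore assume that $\eps_{s-1}\eps_{s+1}=1$. Put $c=c^s(X)$. We claim that
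\begin{equation}\label{eq:tp2}
c_{ij'}\,c_{i'j}\le c_{ij}\,c_{i'j'}\qquad\text{for } i\le i',\ j\le j' .
\end{equation}
Since $X$ is nonsingular, Cauchy--Binet shows that all minors of $G(\tau)XG(\tau)$ of size at most $r$ are nonzero, with the prescribed signs. For this matrix, Lewis Carroll's identity on a block of size $s+1$ gives \eqref{eq:tp2} with $i'=i+1$ and $j'=j+1$. Multiplying such inequalities gives all cases of \eqref{eq:tp2}. Letting $\tau\to0$ proves the claim for $X$.

Next we show that $c_{ii}>0$. A $p\times q$ submatrix of $X$ has rank at least $p+q-n$. So the block in rows $[1,i+s-1]$ and columns $[i,n]$ has rank at least $s$, and by $(R_s)$ we have $c_{i_1j_1}>0$ for some $i_1\le i\le j_1$. The rows $[i,i+s-1]$ have rank $s$, so also $c_{ij}>0$ for some $j$. If $j<i$, then $c_{i_1j_1}c_{ij}\le c_{i_1j}c_{ij_1}$ gives $c_{ij_1}>0$. In either case, $c_{ij}>0$ for some $j\ge i$. By symmetry, $c_{i'i}>0$ for some $i'\ge i$. Now \eqref{eq:tp2} gives $c_{ii}>0$.

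Finally, suppose that $c_{ij}=0$ with $i<j$, and let $i'\le i$ and $j'\ge j$. By \eqref{eq:tp2},
\[
c_{ij'}\,c_{jj}\le c_{ij}\,c_{jj'}\qquad\text{and}\qquad c_{i'j'}\,c_{ii}\le c_{i'i}\,c_{ij'} .
\]
The first inequality gives $c_{ij'}=0$, and the second then gives $c_{i'j'}=0$. Zeros below the diagonal are handled by transposing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:solid}]
Condition (a) is clearly necessary, and (b) is necessary by Lemma~\ref{lem:nec}. For the converse we use induction on $r$, the case $r=1$ being trivial. So let $r\ge2$. Then $X$ is regular of order $r-1$, and it has $(S_{r-1})$ by Lemma~\ref{lem:RS}.

We first treat a minor $\Delta_{I,Txz}$ of size $r$ in consecutive rows $I$, where $x$ and $z$ are its first and last columns. We use induction on $z-x$. By (a), we may assume that the minor is nonzero and not solid. Then the block in rows $I$ and columns $[x+1,z-1]$ has at least $r-1$ columns. If it had rank $r-2$, then by $(S_{r-1})$ we could adjoin column $x$ or column $z$ without raising the rank, and the minor would vanish. So its rank is at least $r-1$. The columns $T$ are independent in the rows $I$, so there are $y\in[x+1,z-1]\setminus T$ and $I'\subset I$ with $\Delta_{I',Ty}\ne0$. By Corollary~\ref{cor:three},
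\[
\Delta_{I,\,Txz}\,\Delta_{I',\,Ty}=\Delta_{I,\,Txy}\,\Delta_{I',\,Tz}+\Delta_{I,\,Tyz}\,\Delta_{I',\,Tx} .
\]
By induction, both products on the right have weak sign $\eps_r\eps_{r-1}$. Hence $\eps_r\Delta_{I,Txz}\ge0$.

To pass to arbitrary rows, let $X'=XG(\tau)$ with $\tau>0$. The rows of $X$ are independent, so all minors of $X'$ of size $r-1$ are nonzero and have sign $\eps_{r-1}$. By the previous paragraph and Cauchy--Binet, the minors of $X'$ of size $r$ in consecutive rows have sign $\eps_r$. Consider a minor of $X'$ of size $r$ in rows $Txz$ that are not consecutive, where $x$ is the first row and $z$ the last. Choose a row $y\notin T$ with $x<y<z$. Corollary~\ref{cor:three} and induction on $z-x$ show that this minor has sign $\eps_r$ as well. Letting $\tau\to0$, we conclude that $X$ is regular of order $r$.
\end{proof}

\end{document}
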